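\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Hereditarily non-pythagorean fields by bisecting angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grimm and Leep that a pythagorean Galois extension of a number field, or of a function field of characteristic different from $2$, is hereditarily non-pythagorean. One argument covers both cases, and it uses only the half-angle formulas, basic Galois theory, and Gauss's lemma.
\end{abstract}

\maketitle

\section{Introduction}

A field is \textit{pythagorean} when its set of squares is closed under addition, and \textit{quadratically closed} when squaring is surjective. Inside an algebraic closure of a field $E$ there is a smallest pythagorean field $E_\mathrm{pyth}$ containing $E$, and a smallest quadratically closed field $E_\mathrm{quad}$ containing $E$. Following Grimm and Leep \cite{GL-20}, we call a field \textit{hereditarily non-pythagorean} if all of its pythagorean finite extensions are purely inseparable over it.

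Let $E$ be a number field, or a field of characteristic different from $2$ that is finitely generated and transcendental over a subfield. The main theorem of \cite{GL-20} (Theorems 3.4 and 5.3 there) says that every pythagorean Galois extension $E_0$ of $E$ is hereditarily non-pythagorean. We reprove this in full as Theorem~\ref{main}. For number fields, the statement in \cite{GL-20} also contains a bound on pythagoras numbers, which we obtain as Theorem~\ref{two squares}.

The case of a quadratically closed Galois extension of a number field appears earlier, in \cite[Chapter VII, Corollary 7.11]{La-05}. Grimm and Leep reduce the general case to finding sums of squares outside $E'K^2$, for proper finite separable extensions $K/E'$ with $E'$ finite over $E$. They construct these by weak approximation from split nonreal valuations. For number fields they use the existence of non-inert primes or a count of dyadic square classes. For function fields they prove a theorem on completely split valuations and add a reduction to separable extensions.

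The theorem can also be deduced from two deeper results. The field $E$ is Hilbertian, and by Weissauer's theorem so is every proper finite separable extension of $E_0$ (see \cite{W-82} and \cite[Theorems 13.4.2 and 13.9.1]{FJ-08}). Such a field is not pythagorean, since $Y^2-T^2-1$ is irreducible. This gives more information than our proof does, but it rests on Hilbert's irreducibility theorem as well as on Weissauer's argument.

Both of these approaches aim at one sum of squares that is not a square. We use instead that over a pythagorean field an angle can be bisected \textit{arbitrarily often}. A pythagorean finite extension of $E_0$ that is not purely inseparable then yields elements that are $2^n$-th powers, for all $n$, in one fixed finite extension of $E$. Such elements are integral, and a comparison of sizes gives a contradiction. No prime with a prescribed behaviour has to be found, and no valuation is used. Real and nonreal fields are treated together, as are separable and inseparable extensions.

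The individual ingredients are classical. Lemma~\ref{bisect} consists of the half-angle formulas. The computation with commuting automorphisms in Proposition~\ref{descent} is of the kind used in Sah's lemma \cite[Chapter VI, Lemma 10.2]{L-02}, and it takes the place of the descent of a single square root in \cite[Proposition 2.6]{GL-20}. Lemma~\ref{integral} uses Graeffe's root-squaring identity. The scarcity of divisible elements is also the theme of the theory of Kummer-faithful fields; see \cite{OT-20}. We are not aware of an earlier proof of the theorem along these lines.

All fields below have characteristic different from $2$. Algebraic extensions of $E$ are taken in a fixed algebraic closure $\overline E$, and $i\in\overline E$ is a fixed square root of $-1$. We write $\sum K^2$ for the set of sums of squares in a field $K$. The \textit{pythagoras number} $p(K)$ is the least number of squares that suffices to represent every element of $\sum K^2$.

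\section{Two general results}

In this section $E$ is an arbitrary field of characteristic different from $2$. For a subfield $K$ of $\overline E$, consider the unit circle
\[U(K)=\{x+iy \mid x,y\in K,\ x^2+y^2=1\}.\]
We allow $i\in K$. In all cases, the inverse of such an element $x+iy$ is $x-iy$.

\begin{lemma}\label{bisect}
Let $K$ be a pythagorean subfield of $\overline E$ and let $u\in\overline E$. If $u^{2^n}\in U(K)$ for some $n\ge 0$, then $u\in U(K)$.
\end{lemma}

\begin{proof}
By induction we may assume that $u^2=x+iy$ with $x,y\in K$ and $x^2+y^2=1$. Put $c=(u+u^{-1})/2$ and $s=(u-u^{-1})/(2i)$. Then $u=c+is$ and $c^2+s^2=1$. Since $u^2+u^{-2}=2x$, we have
\[(2c)^2=2+2x=(1+x)^2+y^2,\qquad (2s)^2=2-2x=(1-x)^2+y^2.\]
As $K$ is pythagorean, $c$ and $s$ lie in $K$.
\end{proof}

\begin{proposition}\label{descent}
Let $E_0$ be a pythagorean Galois extension of $E$ that is not hereditarily non-pythagorean. Then there are a finite extension $M$ of $E(i)$ and distinct elements $\theta,\theta'\in M$ such that, for all but at most two $t\in E$, the element
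\[w(t)=1-\frac{2i(\theta'-\theta)}{(t+\theta'-i)(t+\theta+i)}\]
is defined and is a $2^n$-th power in $M^\times$ for every $n$.
\end{proposition}

\begin{proof}
Let $L$ be a pythagorean finite extension of $E_0$ that is not purely inseparable. There are $\theta\in L$ and an $E_0$-automorphism $\tau$ of $\overline E$ such that $\theta':=\tau(\theta)\ne\theta$. Write $\tau(i)=\varepsilon i$ with $\varepsilon=\pm1$. Choose a finite normal extension $M/E$ containing $i$, $\theta$, and a finite set of generators of $L/E_0$. Then $\theta'\in M$, $L(i)\subseteq E_0M$, and $E_0M/M$ is Galois.

Every $\rho\in\gal(E_0M/M)$ commutes with $\tau$ on $E_0M$. Indeed, $E_0$ and $M$ are normal over $E$, so both are stable under $\rho$ and $\tau$, and on each of them one of the two maps is the identity.

Let $t\in E$ be such that $a:=t+\theta\ne\pm i$. Then also $a':=\tau(a)=t+\theta'\ne\pm i$. Put
\[z=\frac{a+i}{a-i}=\frac{a^2-1}{a^2+1}+i\,\frac{2a}{a^2+1}\ \in\ U(L)\cap M.\]
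Given $n$, choose $u\in\overline E$ with $u^{2^n}=z$. By Lemma~\ref{bisect}, $u\in U(L)\subseteq E_0M$.

We claim that $\tau(u)^\varepsilon/u\in M$. Let $\rho\in\gal(E_0M/M)$. Since $\rho$ fixes $z$, we have $\rho(u)=\zeta u$ with $\zeta^{2^n}=1\in U(E_0)$. By Lemma~\ref{bisect} again, $\zeta=x+iy$ with $x,y\in E_0$ and $x^2+y^2=1$. Hence $\tau(\zeta)=x+\varepsilon iy=\zeta^\varepsilon$, and
\[\rho\bigl(\tau(u)^\varepsilon\bigr)=\tau\bigl(\rho(u)\bigr)^\varepsilon=\tau(\zeta u)^\varepsilon=\zeta\,\tau(u)^\varepsilon.\]
Thus $\rho$ multiplies both $u$ and $\tau(u)^\varepsilon$ by $\zeta$, so it fixes their quotient. This proves the claim.

For either value of $\varepsilon$ we have $\tau(z)^\varepsilon=(a'+i)/(a'-i)$. Therefore
\[\left(\frac{\tau(u)^\varepsilon}{u}\right)^{2^n}
=\frac{(a'+i)(a-i)}{(a'-i)(a+i)}
=1-\frac{2i(a'-a)}{(a'-i)(a+i)}=w(t).\qedhere\]
\end{proof}

\section{Closures of number fields and function fields}

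The only arithmetic that we need is the following consequence of Gauss's lemma. For a finite extension $M/F$, separable or not, and for $u\in M$, let $\chi_u\in F[T]$ be the characteristic polynomial of multiplication by $u$ on $M$. Thus $\chi_u(t)=N_{M/F}(t-u)$ for $t\in F$.

\begin{lemma}\label{integral}
Let $R$ be a unique factorization domain with fraction field $F$, and let $M/F$ be a finite extension. If $w\in M$ is a $2^n$-th power in $M$ for every $n$, then $\chi_w\in R[T]$.
\end{lemma}

\begin{proof}
For $u\in M$, let $\delta(u)\in R$ be the least common denominator of the coefficients of $\chi_u$, defined up to a unit. As $\chi_u$ is monic, $\delta(u)\chi_u$ is primitive. From
\[\chi_{u^2}(T^2)=\pm\chi_u(T)\chi_u(-T)\]
and Gauss's lemma we get $\delta(u^2)=\delta(u)^2$ up to a unit. So the exponent of any prime in $\delta(w)$ is divisible by $2^n$ for every $n$, and $\delta(w)$ is a unit.
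\end{proof}

\begin{theorem}\label{main}
Let $E$ be a number field, or a field of characteristic different from $2$ that is finitely generated and transcendental over a subfield. Let $E_0/E$ be a Galois extension, finite or infinite, with $E_0$ pythagorean (for instance, quadratically closed). Then $E_0$ is hereditarily non-pythagorean.
\end{theorem}

\begin{proof}
The field $E$ is a finite extension of the fraction field $F$ of $R=\Z$ or $R=k[X]$. In the second case, $X$ is one member of a transcendence basis, and $k$ is obtained by adjoining the other members to the given subfield.

Suppose that the conclusion fails, and take $M$, $\theta$, $\theta'$ from Proposition~\ref{descent}. Put
\[c=N_{M/F}\bigl(2i(\theta'-\theta)\bigr)\in F^\times,\qquad f=\chi_{i-\theta'}\,\chi_{-i-\theta}\in F[T].\]
The polynomial $f$ is not constant. By Lemma~\ref{integral}, for all but at most two $t\in R$,
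\[\frac{c}{f(t)}=N_{M/F}\bigl(1-w(t)\bigr)=\chi_{w(t)}(1)\]
is a nonzero element of $R$. But if $R=\Z$, then $|c/f(t)|<1$ for large $t$. If $R=k[X]$, then $c/f(t)$ has negative degree in $X$ for $t=X^m$ with $m$ large. In both cases we have a contradiction.
\end{proof}

The statements on closures in \cite[Corollaries 3.5 and 5.4, Theorem 6.1]{GL-20} follow as they do there.

\begin{corollary}\label{closures}
Let $E$ be as in Theorem~\ref{main}, and let $K$ be $E$ or any Galois extension of $E$. Then $K_\mathrm{pyth}$ and $K_\mathrm{quad}$ are hereditarily non-pythagorean.
\end{corollary}

\begin{proof}
Both closures arise from $K$ by repeatedly adjoining square roots, so they are separable over $E$. Every $E$-automorphism of $\overline E$ preserves $K$, and hence preserves both closures. So they are Galois over $E$, and Theorem~\ref{main} applies.
\end{proof}

\noindent
Remark: The conclusion of Theorem~\ref{main} also holds when $E$ is a finite extension of $\Q_2$, although such a field is not Hilbertian. In that case $M^\times$ is the product of $\Z$, a finite group, and finitely many copies of $\Z_2$. So only finitely many of its elements are $2^n$-th powers for all $n$, whereas $w(t)$ takes infinitely many values. For $E_0=E_\mathrm{quad}$ this is known; see \cite[Chapter VII, Theorems 7.17, 7.18]{La-05}.

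\section{Pythagoras numbers of infinite number fields}

It remains to prove the bound that is included in \cite[Theorem 3.4]{GL-20}. Nothing above depends on it. Like Grimm and Leep, we use the Hasse--Minkowski theorem: a regular quadratic form over a number field is isotropic if it is isotropic over every completion \cite[Chapter VI, Section 3]{La-05}. In place of their study of local degrees in $\Q_\mathrm{pyth}$, we adjoin one explicit square root.

\begin{theorem}\label{two squares}
Let $L/\Q$ be algebraic, and let $E_0\subseteq L$ be a pythagorean subfield. Then $p(L)\le2$. If $E_0$ is Galois over a number field and $1<[L:E_0]<\infty$, then $p(L)=2$.
\end{theorem}

\begin{proof}
Let $0\ne\sigma\in\sum L^2$, and choose a number field $K\subseteq L$ with $\sigma\in\sum K^2$. Choose an integer $m\ge1$ such that $\sigma$ is a unit at every prime of $K$ not dividing $m$. The positive integer $d=8m-1$ is a sum of squares, hence a square in $E_0$. So $K'=K(\sqrt d)$ is contained in $L$.

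We check that $q=\langle1,1,-\sigma\rangle$ is isotropic over each completion of $K'$. At the archimedean places this holds because $\sigma$ is a sum of squares. At a prime not dividing $2m$, the form $q$ reduces to a regular ternary form over a finite field of odd characteristic. This reduction is isotropic, and Hensel's lemma applies. Finally, consider a prime above a rational prime $\ell$ dividing $2m$. Then $-d=1-8m$ is a square in $\Q_\ell$, and $d$ is a square in $K'$. So $-1$ is a square in the completion, and already $\langle1,1\rangle$ is isotropic there.

By the Hasse--Minkowski theorem, $q$ is isotropic over $K'$. Hence $\langle1,1\rangle$ represents $\sigma$ over $K'$, and $p(L)\le2$. Under the additional hypotheses, $L$ is not pythagorean by Theorem~\ref{main}, so $p(L)=2$.
\end{proof}

\end{document}
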